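\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\T}{{\rm T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\rem}[1]{\par\medskip\noindent{\em Remark #1.}}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{titlepage}
\vspace*{25mm}
\begin{center}
{\LARGE\bf The algebraic conditions \\[0.5ex]
for orthogonal designs \\[0.7ex]
are not asymptotically sufficient} \\
\vspace{12mm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{15mm}
\begin{abstract}
\noindent
The asymptotic sufficiency problem asks whether the necessary conditions which
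the theory of rational quadratic forms imposes on an orthogonal design of fixed
type are also sufficient in all large orders. We show that they are not. For
every $a\geq3$ we give a type which satisfies these conditions in all orders
divisible by $2^a$, but which is the type of a design precisely in the orders
divisible by $2^{a+1}$. The first example is $(1,1,1,1,2,3)$.
\end{abstract}
\end{titlepage}

\setcounter{page}{2}

\section{Introduction}
Since their introduction by Geramita, Geramita and Wallis \cite{GGW}, orthogonal
designs have been one of the main tools for constructing Hadamard and weighing
matrices (see the monographs \cite{GS}, \cite{Seb}). Let $s_1,\ldots,s_u$ be
positive integers, called weights. A {\em family} of order $n$ and type
$(s_1,\ldots,s_u)$ consists of real $n\times n$ matrices $A_1,\ldots,A_u$ such that
\begin{equation}\label{fam}
 A_iA_i^\T=s_iI\;,\qquad A_iA_j^\T+A_jA_i^\T=0\quad\mbox{for $i\neq j$}\;.
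\end{equation}
It is a {\em rational family} if all entries are rational. It is an
{\em orthogonal design} if all entries belong to $\{0,1,-1\}$ and no two of the
matrices have a non--zero entry in the same position.

The existence of rational families is a question about quadratic forms. It has
been answered in the work of Geramita and Pullman \cite{GP}, Wolfe \cite{Wol},
and Shapiro \cite{Sha}, and the resulting restrictions on the order and the type
are known as the algebraic conditions. They do not suffice for designs with few
zeros. For instance, Robinson \cite{Rob} has shown that the type
$(1,1,1,1,1,n-5)$ does not occur in order $n>40$. For designs with many zeros,
on the other hand, there is evidence in favor of the following statement.
\begin{quote}
{\em Asymptotic sufficiency.} For every type there is a bound $n_0$ such that,
for $n\geq n_0$, an orthogonal design of this type and of order $n$ exists
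whenever a rational family does.
\end{quote}
Geramita and Wallis \cite{GW} proved this for odd $n$. The general problem is the
main subject of the thesis of Eades \cite{Ead}, who obtained a positive answer
for $n\equiv2\pmod4$ and for various classes of types in orders divisible by $4$.
The asymptotic theorem of Ghaderpour and Kharaghani \cite{GK} is of a different
kind, since it multiplies the order and all weights by a large power of $2$.
To my knowledge, the problem has remained open.

Here I show that the answer is negative. We write $1^r$ for a string of $r$ ones
and consider, for every integer $k\geq0$, the following types and numbers $q$:
\begin{equation}\label{list}
\begin{array}{lll}
 {\rm (I)}   & (1^{8k+4},2,3)                      & q=8\cdot16^k \\[0.3ex]
 {\rm (II)}  & (1^{8k+5},2,2)\,,\;(1^{8k+6},2,2)\quad & q=8\cdot16^k \\[0.3ex]
 {\rm (III)} & (1^{8k+7},2,2)                      & q=16\cdot16^k \\[0.3ex]
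 {\rm (IV)}  & (1^{8k+9},3)                        & q=32\cdot16^k \\[0.3ex]
 {\rm (V)}   & (1^{8k+10},3)                       & q=64\cdot16^k\;.
\end{array}
\end{equation}
In each case, a rational family of order $n$ exists if and only if $q$ divides
$n$, whereas a design exists if and only if $2q$ divides $n$. Every power of $2$
from $8$ onwards occurs among the numbers $q$.

The members of weight one generate a $2$--group of signed permutations, and the
other members commute with this group up to sign. The rigidity caused by such
members is also the source of Robinson's theorem. What has to be added is an
argument which works for all odd multiples of $q$ at once, however many zeros
the design may have.

The material is arranged as follows. Section 2 collects the basic facts, and
Section 3 contains the constructions. In Section 4 we exclude designs of order
$q$. In Section 5 we use the block structure of the members of weights two and
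three to exclude the odd multiples of $q$, and there the main results are stated.
Section 6 discusses what is left open.

A few words on notation. ``Design'' always means ``orthogonal design''. The rows
and columns are labelled by a set $N$ of $n$ indices, and an index is identified
with the corresponding basis vector of $\RR^n$. Thus $Ax$ is the column of $A$
with index $x$. The span of a subset $M\subset N$ is denoted by $[M]$. The
support of a vector or a matrix is the set of positions of its non--zero entries.

\section{Some elementary properties of designs}
Define the numbers $\de(u)$ by
\[ \de(1),\ldots,\de(8)=1,2,4,4,8,8,8,8\;,\qquad \de(u+8)=16\,\de(u)\;, \]
and let $\rho(n)$ be the largest $u$ such that $\de(u)$ divides $n$. We shall use
the Hurwitz--Radon theorem in the following form (see \cite{GP}, \cite{GS}).
\begin{quote}
A real family of order $n$ with $u$ members exists if and only if $\de(u)$
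divides $n$. Moreover, there is a design of order $\de(u)$ and type $(1^u)$.
\end{quote}
For each type in the list \eqref{list} we have $q=\de(u)$, where $u$ is the number
of weights. Hence the order of any family of that type is divisible by $q$.

Direct sums of designs of the same type are designs. Members of a design may be
deleted, and several members may be replaced by their sum, in which case their
weights add up.

Consider a design with $r\geq1$ members of weight one. These are signed
permutation matrices. Multiplying all members by the inverse of one of them, we
may assume that one member is equal to $I$. By Eqn.~\eqref{fam}, the others then
are skew--symmetric and anticommute pairwise, and the square of such a member of
weight $s$ is $-sI$. In the non--existence proofs, designs are always normalized
in this way.

Let $e_1,\ldots,e_{r-1}$ be the remaining members of weight one, and let $G$ be
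the group generated by them and by $-I$. Forgetting the signs, we obtain from $G$
a group $\bar G$ of permutations of $N$. It is generated by commuting
involutions, hence it is an elementary abelian $2$--group.

A subset $M\subset N$ is said to be {\em invariant} under a matrix if $[M]$ is.
For a skew--symmetric matrix, the complement of $M$ then is invariant as well.
The Hurwitz--Radon theorem implies:
\begin{equation}\label{div}
\parbox{0.82\textwidth}{If $M$ is invariant under $G$, then $\de(r)$ divides
$|M|$. If $M$ is also invariant under one further member, then $\de(r+1)$
divides $|M|$.}
\end{equation}
We call the design {\em connected} if no subset other than $\emptyset$ and $N$ is
invariant under all members. Every normalized design is a direct sum of connected
designs of the same type. Consequently, in order to prove that the order of every
design of a certain type is divisible by $2q$, it suffices to consider the
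connected ones.

\head{Lemma 1.} Suppose that $N$ is partitioned into parts of size $2^c$. Consider
some members of the design, each of which maps the span of every part onto the
span of a part. Then $N$ is a disjoint union of subsets which are invariant under
these members and whose sizes are powers of $2$.

\pf The members commute up to sign and have scalar squares. Hence the
permutations which they induce on the set of parts generate an elementary abelian
$2$--group. For each of its orbits, take the union of the parts in that
orbit. \eop

\section{Construction of families and designs}
We begin with the types (I), (II), (III). Take a design of order $q$ and type
$(1^{\rho(q)})$, and single out two members $E,F$. In case (I) we also single out
a third member $F'$. Together with the required number of the remaining members,
the matrices
\begin{equation}\label{int}
 E+F\,,\;E-F\qquad\mbox{resp.}\qquad E+F\,,\;E-F+F'
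\end{equation}
form a family of order $q$ and of type $(1^r,2,2)$ resp.\ $(1^r,2,3)$. All entries
belong to $\{0,1,-1\}$, but the supports of the last two members overlap.

In order $2q$ the overlap can be removed. Let $K$ be the $2\times2$ permutation
matrix different from $I$. We replace $E+F$ and $E-F$ by
\begin{equation}\label{dbl}
 E\otimes I+F\otimes K\;,\qquad E\otimes K-F\otimes I\;,
\end{equation}
and every other matrix $E'$ of weight one (including $F'$) by $E'\otimes I$.
Since $K=K^\T$ and $K^2=I$, the relations \eqref{fam} still hold, and now the
supports are disjoint.

For the types (IV) and (V), a design of order $2q$ is obtained by adding three
members of a design of type $(1^{8k+12})$ resp.\ $(1^{8k+13})$. To find rational
families of order $q$ we use a standard block construction. Describe a family by
its generic matrix $D=\sum z_iA_i$, where the $z_i$ are indeterminates. Then
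Eqn.~\eqref{fam} reads $DD^\T=(\sum s_iz_i^2)I$. If $L$ and $D$ are the generic
matrices of two families of the same order, in different indeterminates, and if
$LD=DL$, then
\begin{equation}\label{join}
 \begin{pmatrix} L & D\\ -D^\T & L^\T\end{pmatrix}
\end{equation}
is the generic matrix of a family whose type is the concatenation of the two
types. Two designs yield a design. Let $L_8$ be the generic matrix of a design of
order $8$ and type $(1^8)$. Applying \eqref{join} to $L_8\otimes I$ and
$I\otimes D$, we see that {\em eight weights equal to one can be adjoined to any
rational family or design, at the cost of multiplying the order by $16$.}

This remains true if $D$ is a map $V\to V'$ between positive definite rational
quadratic spaces of the same dimension $m$, the transpose being replaced by the
adjoint. The matrix \eqref{join} then acts on
$(\QQ^8\otimes V')\oplus(\QQ^8\otimes V)$, and this space has an orthonormal basis
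over $\QQ$. Indeed, it is an orthogonal sum of copies of the rational Hamilton
quaternions, each endowed with some positive rational multiple $c$ of the norm.
By the four squares theorem there is a quaternion $h$ of norm $c^{-1}$, and
$h,hi,hj,hk$ is an orthonormal basis of the copy in question. Thus we obtain a
rational family of order $16m$. We use the following three choices.
\begin{itemize}
\item $V=V'=\QQ$ with the forms $t^2$ and $st^2$, and the identity map. This gives
the type $(1^8,s)$ in order $16$, for every positive integer $s$.
\item $V=V'=\QQ(\sqrt{-3})$ with its norm, and the multiplications by $1$ and
$\sqrt{-3}$. This gives the type $(1^9,3)$ in order $32$.
\item $V=V'$ is the rational quaternion algebra with $i^2=-1$, $j^2=-3$, $ij=-ji$,
with its norm, and we take the left multiplications by $1,i,j$. This gives the
type $(1^{10},3)$ in order $64$.
\end{itemize}
Adjoining $8k$ further ones, we get the types (IV) and (V). After forming direct
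sums, we arrive at the following result.

\head{Proposition 1.} For each type in the list \eqref{list}, a rational family of
order $n$ exists if and only if $q$ divides $n$. A design exists whenever $2q$
divides $n$.

\section{Designs of the least possible order}
We use the notation of Section 2. Let $\cA$ be the space of all real
skew--symmetric matrices which anticommute with $e_1,\ldots,e_{r-1}$. It contains
the members of the design of weight greater than one.

\head{Lemma 2.} Suppose that $n=\de(r+1)$. \\
a) The square of every non--zero $X\in\cA$ is a negative multiple of $I$. \\
b) We have $\dim\cA\leq\rho(n)-r$. \\
c) If $N$ is the disjoint union of two non--empty $G$--invariant sets $O_1,O_2$,
then every $X\in\cA$ maps $[O_1]$ into $[O_2]$.

\pf The matrix $X^2$ is symmetric, negative semi--definite and non--zero. The
eigenspace of a negative eigenvalue is invariant under $X$ and the $e_j$, hence it
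carries a family with $r+1$ members (after rescaling $X$). Its dimension is
therefore divisible by $n$, which proves a). By a), the map $X\mapsto-X^2$ is a
positive definite quadratic form on $\cA$. An orthonormal basis of $\cA$, together
with $I$ and the $e_j$, is a family, and this proves b). Finally, the orthogonal
projection $\pi$ onto $[O_1]$ commutes with the $e_j$. Thus $\pi X\pi$ is a
singular element of $\cA$, and by a) it is zero. \eop

To obtain lower bounds for $\dim\cA$, let us divide the set $N\times N$ of
positions into {\em classes}, namely, the orbits under the diagonal action of
$\bar G$ and the interchange $(x,y)\mapsto(y,x)$. The equations
$e_jXe_j^{-1}=-X$ and $X^\T=-X$ say that certain entries in the same class agree
up to a prescribed sign. Hence the support of any $X\in\cA$ is a union of classes.
Moreover, if we keep the entries of $X$ in one class and replace all others by
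zero, we again obtain an element of $\cA$. It follows that
\begin{equation}\label{cls}
\parbox{0.82\textwidth}{$\dim\cA$ is at least the number of classes occupied by
the members of weight greater than one.}
\end{equation}
If $\bar G$ is transitive on $N$, then, being abelian, it acts regularly. In that
case the classes are the sets $\{(x,\gamma x)\,|\,x\in N\}$ with $\gamma\in\bar G$,
and each of them contains exactly one position in every column.

\head{Lemma 3.} Suppose that there is a design of order $n=\de(r+1)$ and type
$(1^r,s_1,\ldots,s_\ell)$, with all $s_i>1$. If $\de(r)=\de(r+1)$, or if one of the
$s_i$ is odd, then
\[ r+s_1+\ldots+s_\ell\leq\rho(n)\;. \]

\pf By \eqref{cls} and Lemma 2\,b), it suffices to find a column in which every
occupied class has exactly one position. We have just seen that any column will
do if $\bar G$ is transitive.

Otherwise, since $\de(r+1)\leq2\de(r)$, it follows from \eqref{div} that
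$n=2\de(r)$ and that there are two orbits $O_1,O_2$. In particular, one of the
$s_i$ is odd. As $\bar G$ is abelian, all points of $O_i$ have the same stabilizer
$H_i$. Fix $x\in O_1$. By Lemma 2\,c), every occupied class contains a position
$(y,x)$ with $y\in O_2$, and the number of its positions in the column $x$ is the
index $t=|H_1:H_1\cap H_2|$. This is a power of $2$ which does not depend on the
class. Hence it divides every $s_i$, and so $t=1$. \eop

This lemma excludes designs of order $q$ for the types (I), (II), (IV) and (V).
Indeed, in these cases $q=\de(r+1)$, and $\rho(q)$ is equal to $8k+8$, $8k+8$,
$8k+10$ and $8k+12$, respectively, which is less than the sum of the weights. In
case (II) we have $\de(r)=\de(r+1)$, and in the other cases the weight $3$ occurs.

It remains to treat the type (III). Here $r=8k+7$ and $n=q=2\de(r)$. Let $A$ and
$B$ be the members of weight two, and set
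\begin{equation}\label{om}
 \om=e_1e_2\cdots e_{r-1}\;.
\end{equation}
Since $r-1\equiv6\pmod8$, the signed permutation matrix $\om$ satisfies
$\om^2=-I$ and hence is skew--symmetric. It anticommutes with the $e_j$ and
commutes with every element of $\cA$.

Because $r-1$ is even, every non--empty product of distinct $e_j$'s anticommutes
with some $e_j$, and so has trace zero. Thus $G$ has order $2^r$, and the algebra
of all matrices commuting with $G$ has the dimension
\[ \frac1{|G|}\sum_{g\in G}(\operatorname{tr}g)^2=\frac{2n^2}{2^r}=4\;. \]
It contains the non--zero skew--symmetric matrix $AB$, hence its symmetric
elements form a space of dimension at most $3$. The map $X\mapsto\om X$ embeds
$\cA$ into this space. Consequently, $\dim\cA\leq3$.

If $\bar G$ is transitive, then $A$ and $B$ occupy four classes, contrary to
\eqref{cls}. Otherwise there are two orbits, and the restrictions $\om_1,\om_2$ of
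$\om$ to their spans (extended by zero) belong to $\cA$. A linear combination of
$\om_1$ and $\om_2$ has at most one non--zero entry in each column. A
non--trivial linear combination of $A$ and $B$ has at least two, since their
supports are disjoint. Hence $\om_1,\om_2,A,B$ are linearly independent, which is
again impossible. We have shown:

\head{Proposition 2.} None of the types in the list \eqref{list} is the type of a
design of order $q$.

\section{Designs of arbitrary order}
Let $A$ be a skew--symmetric member of weight $2$ or $3$. Join two indices $x,y$
if the supports of $Ax$ and $Ay$ intersect. The connected components of the
resulting graph on $N$ will be called the {\em $A$--blocks}. The following lemma
is a version of the known classification of the weighing matrices of weights $2$
and $3$ (see Ref.~\cite{CRS}). We include the short proof.

\head{Lemma 4.} a) The $A$--blocks have size $2$ if the weight is $2$, and size $4$
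if the weight is $3$. They are permuted by $\bar G$. \\
b) The matrix $A$ maps the span of every $A$--block onto the span of an
$A$--block. \\
c) If $C,C'\subset N$ and $A[C]=[C']$, then $C$ is a union of $A$--blocks.

\pf Under the assumption of c), the columns $Ax$ with $x\notin C$ are orthogonal
to $[C']$, so their supports do not meet $C'$. This proves c).

Two different columns are orthogonal, hence their supports have $0$ or $2$ points
in common. If the weight is $2$, every row has two non--zero entries, so the
columns occur in pairs with equal supports, and different pairs have disjoint
supports.

Let the weight be $3$, and let $\{a,b,c\}$ be the support of a column. Each of the
rows $a,b,c$ has two further non--zero entries, and every other column which meets
$\{a,b,c\}$ does so in two points. Hence there are exactly three such columns,
with supports $\{a,b,p\}$, $\{a,c,p'\}$, $\{b,c,p''\}$. These meet each other,
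which forces $p=p'=p''$. The four columns exhaust the non--zero entries of the
rows $a,b,c,p$, and so they form a block.

In both cases, a block $C$ satisfies $A[C]=[C']$ with $|C'|=|C|$. Since $A^2$ is a
scalar, we have $A[C']=[C]$, and $C'$ is a block by c). Finally, $\bar G$ permutes
the blocks because $e_jAe_j^{-1}=-A$. \eop

In weight $2$, the support of every column is a block. Moreover, the vectors
$\pm Ax\pm Ay$ (with $x\neq y$) have one non--zero entry if $\{x,y\}$ is a block,
and four non--zero entries otherwise.

From now on we consider a {\em connected} design whose type belongs to the list
\eqref{list}, and we prove that its order $n$ is divisible by $2q$. By
Proposition~2, this is certainly true if $n$ is a power of $2$.

\medskip\noindent
{\em The types (IV) and (V).} Let $A$ be the member of weight $3$. By Lemma 4, all
members permute the spans of the $A$--blocks. Since the design is connected,
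Lemma 1 shows that $n$ is a power of $2$.

\medskip\noindent
{\em The types (II) and (III).} Let $A$ and $B$ be the members of weight $2$. Let
$S$ be the union of those pairs which are both $A$--blocks and $B$--blocks, and
let $P$ be the set of all indices $x$ such that $ABx$ has only one non--zero entry.
By the remark following Lemma 4, we have $x\in P$ if and only if the $B$--block
$\supp Bx$ is an $A$--block, that is, if and only if $Bx\in[S]$. Since $S$ is a
union of $B$--blocks, it follows that $B[S]=[P]$. The same argument applies to
$A$, because $BA=-AB$. Thus
\begin{equation}\label{PS}
 A[S]=B[S]=[P]\;,\qquad A[P]=B[P]=[S]\;.
\end{equation}
The sets $S$ and $P$ are $G$--invariant. Hence $P\cap S$ and $P\cup S$ are
invariant under all members, and only the following three cases can occur.

\smallskip\noindent
1) {\em We have $S=N$.} Then the $A$--blocks and the $B$--blocks coincide, and $n$
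is a power of $2$ by Lemma 1.

\smallskip\noindent
2) {\em We have $S=\emptyset$.} For an $A$--block $\{x,y\}$, set
\[ C=\supp Bx\,\cup\,\supp By\;. \]
As $\{x,y\}$ is not a $B$--block, $C$ is the union of two different $B$--blocks.
Let $\{x',y'\}$ be the common support of $Ax$ and $Ay$, and let $C'$ be the set
attached to this $A$--block in the same way. Write $Bx=\pm a\pm b$. The vector
\[ \pm Aa\pm Ab=ABx=-BAx=\pm Bx'\pm By' \]
has the support $C'$, which consists of four points. Hence the supports of $Aa$
and $Ab$ are contained in $C'$. Arguing similarly with $y$, we find that
$A[C]=[C']$. By Lemma 4\,c), the set $C$ is also a union of two $A$--blocks.

Since no block is common to $A$ and $B$, the set $C$ is one class of the
equivalence relation generated by the two block partitions. Every index $a$
belongs to such a set $C$ (choose $x\in\supp Ba$). Thus all equivalence classes
have size $4$, and $A$ permutes their spans. By symmetry, so does $B$, and
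obviously so do the $e_j$. Lemma 1 shows once more that $n$ is a power of $2$.

\smallskip\noindent
3) {\em The set $N$ is the disjoint union of $P$ and $S$.} By Eqn.~\eqref{PS} we
have $n=2|S|$. For the type (II), the number $|S|$ is divisible by $\de(r)=q$, and
we are done.

For the type (III), let $Z$ be the diagonal matrix which is $1$ on $S$ and $-1$ on
$P$. It commutes with the $e_j$ and anticommutes with $A$ and $B$. With $\om$ as in
Eqn.~\eqref{om}, the matrix $\om Z$ is skew--symmetric, has the square $-I$, and
anticommutes with the $e_j$, with $A$, and with $B$. Adjoining it to the design,
we obtain a family with $8k+10$ members. Hence $n$ is divisible by
$\de(8k+10)=2q$.

\medskip\noindent
{\em The type (I).} Let $A$ be the member of weight $3$ and $B$ the member of weight
$2$. Here $\de(r)=q/2$ and $\de(r+1)=q$. Assume that $n$ is an odd multiple of $q$.
We are going to show that $n$ is equal to $q$, $2q$ or $4q$. Then $n=q$, in
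contradiction with Proposition 2.

Apply Lemma 1 to the $A$--blocks and to the members $e_j$ and $A$. It shows that
$N$ is a disjoint union of sets which are invariant under $G$ and $A$, and whose
sizes are powers of $2$. By \eqref{div}, these sizes are multiples of $q$. As $n/q$
is odd, one of the sets, say $M$, has exactly $q$ elements.

The orthogonal projection $\pi$ onto $[M]$ commutes with $A$ and the $e_j$. Hence
the maps
\[ B_0=\pi B\pi\;,\qquad B_1=(I-\pi)B\pi \]
anticommute with $A$ and the $e_j$. By Lemma 2\,a), applied on $[M]$, the
restriction of $B_0^2$ to $[M]$ is a scalar $-\kappa$. This means that every column
$Bx$ with $x\in M$ has exactly $\kappa$ non--zero entries in $M$. In particular,
$\kappa\in\{0,1,2\}$.

If $\kappa=2$, then $M$ is invariant under $B$, and $n=q$.

If $\kappa=1$, we have $B_1^\T B_1=2I-B_0^\T B_0=I$ on $[M]$. Thus the vectors $B_1x$
with $x\in M$ are, up to sign, distinct basis vectors. They form a set $M'$ which
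is disjoint from $M$ and invariant under $G$ and $A$. For $x\in M$ we have
\[ BB_1x=B(Bx-B_0x)=-2x-BB_0x\in[M\cup M']\;. \]
Therefore $M\cup M'$ is invariant under all members, and $n=2q$.

Now let $\kappa=0$. Then the set
\[ \Sigma=\bigcup_{x\in M}\supp Bx \]
is disjoint from $M$. It is $G$--invariant and a union of $B$--blocks. Let $M_1$ be
the union of the $B$--blocks contained in $M$, and let $M_2=M\setminus M_1$. Both
sets are $G$--invariant. The vectors $Bx$ with $x\in M_2$ have pairwise disjoint
supports of size two, hence
\begin{equation}\label{twice}
 |\supp Bv|=2\,|\supp v|\qquad\mbox{for all $v\in[M_2]$}\;.
\end{equation}

One of the sets $M_1,M_2$ must be empty. Otherwise Lemma 2\,c), applied on $[M]$,
gives $A[M_1]\subset[M_2]$. By Lemma 4\,b), the space $B[M_1]$ contains a basis
vector $c$, and
\[ Ac\in AB[M_1]=BA[M_1]\subset B[M_2]\;. \]
But $Ac$ has three non--zero entries, which is incompatible with
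Eqn.~\eqref{twice}.

If $M_2$ is empty, we have $B[M]=[\Sigma]$. Then $M\cup\Sigma$ is invariant under
all members, and $n=2q$.

Finally, let $M_1$ be empty, so that $|\Sigma|=2q$. Take $x\in M$ and write
$Bx=\pm a\pm b$. By Eqn.~\eqref{twice}, the vector $\pm Aa\pm Ab=-BAx$ has six
non--zero entries, all of them in $\Sigma$. Hence the supports of $Aa$ and $Ab$ are
contained in $\Sigma$, and $\Sigma$ is invariant under $A$. By Lemma 4\,b) there is
a set $\Sigma'$ with $B[\Sigma]=[\Sigma']$, and then $B[\Sigma']=[\Sigma]$. The set
$\Sigma'$ is invariant under $A$ and the $e_j$, since these anticommute with $B$.
Consequently, $\Sigma\cap\Sigma'$ and $\Sigma\cup\Sigma'$ are invariant under all
members. The former does not meet $M$ and hence is empty, while the latter is
equal to $N$. Thus $n=4q$.

\medskip
All cases have now been dealt with. In combination with Proposition 1, this gives
our main result.

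\head{Theorem 1.} Consider any type in the list \eqref{list}, with the
corresponding number $q$. A rational family of this type and of order $n$ exists
if and only if $q$ divides $n$. An orthogonal design of this type and of order $n$
exists if and only if $2q$ divides $n$. In particular, for every $a\geq3$,
asymptotic sufficiency fails among the odd multiples of $2^a$.

\rem{5.1} Already for $a=3$ there are infinitely many counterexamples. Let
$E_1,\ldots,E_8$ be a design of order $8$ and type $(1^8)$, and let $b,c$ be positive
integers. The matrices
\[ E_1,\ldots,E_4\,,\quad E_5+E_6\,,\quad E_5-E_6+E_7\,,\quad
   bE_8\,,\quad c\,(E_5-E_6-2E_7) \]
form a rational family of type $(1^4,2,3,b^2,6c^2)$. By Theorem 1, the order of a
design of this type is divisible by $16$.

\rem{5.2} For designs consisting of symmetric matrices, the analogous statement
fails already for $n\equiv2\pmod4$. The symmetric matrices
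$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&-1\\-1&-1\end{smallmatrix}\right)$ form a family of type
$(2,2)$. On the other hand, let $A,B$ be a symmetric design of this type and of
order $n$, and let $I,e_1,\ldots,e_7$ be a design of order $8$. Then $I\otimes I$,
the $e_j\otimes I$ with $j\leq6$, $e_7\otimes A$ and $e_7\otimes B$ form a design of
type $(1^7,2,2)$ and order $8n$. Hence $4$ divides $n$.

\medskip
For the types $(1^r,2,2)$, the list \eqref{list} contains all exceptions. To see
this, note first that the matrices \eqref{dbl} yield a design of order
$2\de(r+2)$, for every $r\geq0$. We claim that for $r\equiv0,1,2,3,4\pmod8$ there
also is one of order $3\de(r+2)$. Since eight ones can be adjoined, we may assume
that $r\leq4$.

For $r=3,4$ there even is a design of order $8$, obtained from the type $(1^8)$ by
adding and deleting members. For $r\leq2$ we use the familiar circulant
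constructions (see Ref.~\cite{GS}). Let $T$ and $R$ be the permutation matrices of
$x\mapsto x+1$ and $x\mapsto-x$ on $\ZZ/3\ZZ$, and set
\[ U=z_1I+z_2T\,,\quad V=z_1I-z_2T\,,\quad
   D=\begin{pmatrix}U&V\\-V^\T&U^\T\end{pmatrix},\quad
   J=\begin{pmatrix}0&R\\-R&0\end{pmatrix}. \]
Then $D$ is the generic matrix of a design of order $6$ and type $(2,2)$. Since
$RU=U^\T R$ and $RV=V^\T R$, it commutes with $J$. Taking $L=z_3I+z_4J$ in
\eqref{join}, we obtain a design of order $12$ and type $(1,1,2,2)$, and hence also
one of type $(1,2,2)$. This proves the claim. As every integer $m\geq2$ is a sum
of twos and threes, we conclude:

\head{Theorem 2.} The algebraic conditions are asymptotically sufficient for the
type $(1^r,2,2)$ if and only if $r\equiv0,1,2,3,4\pmod8$. For these $r$, a design
exists in every order $m\,\de(r+2)$ with $m\geq2$.

\rem{5.3} From $a=4$ onwards there is a second obstruction, which does not depend
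on the block structure of the weights $2$ and $3$. According to Section 3, a
rational family of order $16$ and type $(1^8,s)$ exists for every $s$. However,
{\em if $s$ is neither a square nor twice a square, the order $n$ of a design of
this type is divisible by $32$.}

Indeed, let $p$ be an odd prime which divides $s$ to an odd power $v$, let $A$ be
the member of weight $s$, and let $\Lambda=\ZZ_p^{\,n}$ be the standard lattice over
the $p$--adic integers. The product $e_1\cdots e_7$ is a symmetric involution which
commutes with the $e_j$ and anticommutes with $A$. Hence $\Lambda$ is the
orthogonal sum of its eigenlattices $\Lambda_+$ and $\Lambda_-$. These are
unimodular of rank $n/2$, and $A\Lambda_+\subset\Lambda_-$. Since $A$ multiplies the
inner product by $s$, a comparison of discriminants shows that
$\Lambda_-/A\Lambda_+$ has the order $p^{vn/4}$. On this finite group $G$ acts. Its
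composition factors are modules over the Clifford algebra of $e_1,\ldots,e_6$ over
$\FF_p$, which is the algebra of $8\times8$ matrices. Thus $8$ divides $vn/4$, and
so $32$ divides $n$.

\section{Discussion}
For the types (I), (II) and (III), the families \eqref{int} have entries in
$\{0,1,-1\}$ and miss being designs only because two supports overlap. Hence
asymptotic sufficiency cannot be restored by replacing rational families with
integral ones. On the other hand, the argument in Remark 5.3 applies to any family
with integer entries, so integrality does impose conditions which the rational
theory does not see. A corrected statement would have to take both phenomena into
account.

Write the order as $2^a$ times an odd number. Asymptotic sufficiency holds for
$a=0$ and $a=1$ by Refs.~\cite{GW}, \cite{Ead}, and it fails for every $a\geq3$ by
Theorem~1. I have not been able to decide the case $a=2$. Nor do I know whether
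there is a counterexample with fewer than six members.

Finally, all of our examples contain at least four members of weight one, and the
proofs depend on the group which these generate. It remains possible that the
algebraic conditions are asymptotically sufficient for types all of whose weights
are large.

\end{document}
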